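\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathbb M}
\newcommand{\one}{\mathbf 1}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Jensen's operator inequality for matrix convex functions of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Jensen's operator inequality holds for $n\times n$ matrices exactly when the function is matrix convex of order $n$. If $n\ge2$ and the function is non-negative, the inequality then holds on every Hilbert space up to a factor $C_n\le 2$. The best factor tends to $1$ exponentially fast, and no faster. We also determine, in each dimension, all pairs of functions that can stand on the two sides of the inequality. A pair works in all dimensions if and only if it is separated by an operator convex function, but the corresponding statement fails at every finite order $n\ge2$.
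\end{abstract}

\maketitle

\section{Introduction}

Through the spectral theorem, a continuous real function $f$ on an interval $I$ acts on all bounded self-adjoint operators with spectrum in $I$. The function is \emph{matrix convex of order $n$}, or \emph{$n$-convex}, if
\begin{equation}
f(\lambda x+(1-\lambda)y)\le\lambda f(x)+(1-\lambda)f(y),\qquad 0\le\lambda\le1,
\end{equation}
for all self-adjoint $x,y$ in $\M_n=\M_n(\mathbb C)$ with spectra in $I$. It is \emph{operator convex} if this holds for every $n$, in which case it is analytic in the interior of $I$, cf.\ \cite{BS}.

A finite family $(a_k)$ of operators with $\sum a_k^*a_k=\one$ is called a \emph{unital column}. Continuing the work in \cite{Davis,Choi,HP82}, Hansen and Pedersen \cite[Theorem 2.1]{HP03} proved that $f$ is operator convex if and only if
\begin{equation}\label{J}
f\Bigl(\sum_k a_k^*x_ka_k\Bigr)\le\sum_k a_k^*f(x_k)a_k
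\end{equation}
for all unital columns and all self-adjoint $x_k$ with spectra in $I$, on any Hilbert space.

Their proof dilates the column, and so uses convexity on a larger space. Hansen, Pe\v cari\'c and Peri\'c \cite{HPP} note that $2n$-convexity suffices for $n\times n$ matrices. For the contractive inequality $f(a^*xa)\le a^*f(x)a$, Osaka and Tomiyama \cite{OT} lowered $2n$ to $n+1$ and left open whether $n$ is enough. That case can be settled by combining their results with the later description of $n$-convex functions by Hein\"avaara \cite{H18,H19}, which is also our starting point.

When $f$ is not operator convex, substitutes for \eqref{J} are known in all dimensions. Some involve unitary conjugates of the right-hand side \cite{BL}. Others, obtained by the Mond--Pe\v cari\'c method, replace $f$ by a chord or a tangent, cf.\ \cite{HPP}. We know of none that improves as the order of convexity grows. Many of the latter kind have the form
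\begin{equation}\label{pair}
f\Bigl(\sum_k a_k^*x_ka_k\Bigr)\le\sum_k a_k^*h(x_k)a_k
\end{equation}
with a second function $h$. We call $(f,h)$ a \emph{Jensen pair of order $n$} if \eqref{pair} holds for all unital columns in $\M_n$ and all self-adjoint $x_k$ in $\M_n$ with spectra in $I$. For $n=1$ this means that a convex function lies between $f$ and $h$, by a theorem of Baron, Matkowski and Nikodem \cite{BMN}.

Our purpose is to prove the Hansen--Pedersen theorem one dimension at a time, to describe the Jensen pairs of every order, and to measure how much of \eqref{J} survives in infinite dimensions when $f$ is only $n$-convex. The last task is the hardest. Its outcome is a quantitative form of the theorem, with an error that is exponentially small in $n$.

\section{Main Results}

All functions are real and continuous, and $I^\circ$ denotes the interior of $I$, assumed non-empty.

\begin{theorem}[Jensen's Inequality of Order $n$]\label{T1}
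For a function $f$ on $I$ and a natural number $n$ the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is $n$-convex.
\item[(ii)] Inequality \eqref{J} holds in $\M_n$, for unital columns of any length.
\item[(iii)] $f(v^*xv)\le v^*f(x)v$ for each isometry $v\colon\mathbb C^n\to\mathbb C^{n+1}$ and each self-adjoint $x$ in $\M_{n+1}$ with spectrum in $I$.
\item[(iv)] For any $n$ points in $I^\circ$ there is an operator convex function $g\le f$ on $I^\circ$ that agrees with $f$ at these points.
\end{enumerate}
\end{theorem}

Condition (iv) is the counterpart of the supporting line of a convex function. It resembles the interpolation by Pick functions at $n$ points studied in \cite{AKS}.

\begin{corollary}[$C^*$-Algebra Version]\label{C1}
If $f$ is convex on the self-adjoint elements with spectra in $I$ of a unital $C^*$-algebra $\mathcal A$, then \eqref{J} holds in $\mathcal A$.
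\end{corollary}

\begin{theorem}[Jensen Pairs]\label{T2}
Let $f$ and $h$ be functions on $I$.

\noindent{\rm(a)} The pair $(f,h)$ is a Jensen pair of order $n$ if and only if for any points $\lambda_1,\dots,\lambda_n$ in $I^\circ$ there is an operator convex function $g\le h$ on $I^\circ$ with $g(\lambda_i)\ge f(\lambda_i)$ for all $i$.

\noindent{\rm(b)} The following are equivalent:
\begin{enumerate}
\item[(i)] $f(\frac12(x+y))\le\frac12(h(x)+h(y))$ for self-adjoint matrices $x,y$ of every size with spectra in $I$.
\item[(ii)] $(f,h)$ is a Jensen pair of every order.
\item[(iii)] There is an operator convex function $g$ on $I$ with $f\le g\le h$.
\item[(iv)] Inequality \eqref{pair} holds on every Hilbert space.
\end{enumerate}
\end{theorem}

For $h=f$, part (b) is the Hansen--Pedersen equivalence, which is used in the proof. The equivalence of (iii) and (iv) is close to a dual form of the theorem of Davidson and Kennedy \cite{DK} that the non-commutative Choquet order coincides with the dilation order. We derive it from (a).

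Applying (b) to $(f-\delta/2,f+\delta/2)$ gives an exact operator version of the Hyers--Ulam theorem \cite{HU}.

\begin{corollary}[Stability]
Let $\delta\ge0$. The inequality $f(\frac12(x+y))\le\frac12(f(x)+f(y))+\delta\one$ holds for self-adjoint matrices of every size with spectra in $I$ if and only if $|f-g|\le\delta/2$ for some operator convex function $g$.
\end{corollary}

Theorems \ref{T1} and \ref{T2} suggest that every Jensen pair of order $n$ should be separated by an $n$-convex function. This is true for $n=1$ and for $n=\infty$, but for no order in between.

\begin{theorem}[No Separation at Finite Order]\label{T3}
For each $n\ge2$ there is a Jensen pair $(f,h)$ of order $n$ on $[-2,2]$ such that no $n$-convex function $g$ satisfies $f\le g\le h$.
\end{theorem}

\begin{theorem}[Quantitative Jensen Inequality]\label{T4}
Let $C_n$ be the least constant in $[1,\infty]$ such that
\begin{equation}\label{quant}
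f\Bigl(\sum_k a_k^*x_ka_k\Bigr)\le C_n\sum_k a_k^*f(x_k)a_k
\end{equation}
for every non-negative $n$-convex function $f$ on any interval $I$, every unital column on any Hilbert space, and all self-adjoint $x_k$ with spectra in $I$. Then $C_1=\infty$, whereas $C_n\le2$ for $n\ge2$, and
\begin{equation}\label{explicit}
C_n\le\frac{1+4^{5-n}}{1-4^{5-n}}\qquad\text{for } n\ge6 .
\end{equation}
Moreover,
\begin{equation}\label{rate}
e^{-\pi}\le\liminf_{n\to\infty}(C_n-1)^{1/n}\le\limsup_{n\to\infty}(C_n-1)^{1/n}\le3-2\sqrt2 .
\end{equation}
\end{theorem}

\begin{remark}
By Theorem \ref{T2}, every non-negative $n$-convex function $f$, $n\ge2$, satisfies $f\le g\le C_nf$ for some operator convex $g$. On a compact interval, an arbitrary $n$-convex $f$ therefore lies within $\frac12(C_n-1)(\max f-\min f)$ of an operator convex function.

By \eqref{rate} we have $24^{-n}\le C_n-1\le5^{-n}$ for large $n$. Thus the order of convexity needed for \eqref{J} to hold with relative error $\varepsilon$ lies between two constant multiples of $\log(1/\varepsilon)$. We have not determined the exact base of the exponential.
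\end{remark}

\section{Divided Differences and Supporting Functions}

\subsection*{Reductions}
Splitting each $x_k$ along its spectral projections, we see that $(f,h)$ is a Jensen pair of order $n$ if and only if
\begin{equation}\label{scalar}
f(y)\le\sum_k h(t_k)P_k,\qquad y=\sum_k t_kP_k,
\end{equation}
whenever $t_k\in I$ and the $P_k$ are positive matrices in $\M_n$ with sum $\one$.

By continuity, our inequalities need only be checked for spectra in $I^\circ$. Convolution with a smooth probability density of small support preserves positivity, $n$-convexity and condition (iii) of Theorem \ref{T1}, on a slightly smaller interval. Since matrix inequalities pass to pointwise limits, we may assume that $f$ is smooth when deducing them from these properties.

\subsection*{Hein\"avaara's Criterion}
We write $[t_0,\dots,t_N]_f$ for divided differences. The following result, which extends a theorem of Kraus \cite{Kraus}, is proved in \cite{H19}; see also \cite{H18}. For $n\ge2$, a function $f$ on an open interval is $n$-convex if and only if
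\begin{equation}\label{H1}
[t_0,\dots,t_{2n}]_{fq^2}\ge0
\end{equation}
for all distinct points $t_i$ and all real polynomials $q$ of degree less than $n$. This in turn holds if and only if $f$ is of class $C^2$ and
\begin{equation}\label{H2}
\bigl([\lambda_i,\lambda_j,t]_f\bigr)_{i,j=1}^n\ge0
\end{equation}
for all $\lambda_1,\dots,\lambda_n,t$ in the interval. For $n=1$ and smooth $f$ both statements are elementary. By continuity, points in \eqref{H1} may be repeated as far as the smoothness of $f$ allows.

\begin{lemma}\label{L1}
Let $\ell$ and $w$ be affine functions with $w>0$ on $I$ and $\tau=\ell/w$ non-constant. Define $\tilde f$ on $\tau(I)$ by $\tilde f(\tau(t))=f(t)/w(t)$, and $\tilde h$ likewise. Then $(f,h)$ is a Jensen pair of order $n$ if and only if $(\tilde f,\tilde h)$ is.
\end{lemma}

\begin{proof}
With notation as in \eqref{scalar}, put $Q_k=w(t_k)\,w(y)^{-1/2}P_k\,w(y)^{-1/2}$. Then $\sum Q_k=\one$ and $\sum\tau(t_k)Q_k=\tau(y)$, and
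\[
\sum_k\tilde h(\tau(t_k))Q_k-\tilde f(\tau(y))=w(y)^{-1/2}\Bigl(\sum_kh(t_k)P_k-f(y)\Bigr)w(y)^{-1/2}.
\]
This proves one implication. The inverse transformation is of the same kind, which gives the other.
\end{proof}

The next proof follows the separation method of Effros and Winkler \cite{EW}. P\'alfia \cite{Palfia} used Schur complements of separating pencils in a similar way to represent operator concave functions.

\begin{lemma}\label{L2}
If $(f,h)$ is a Jensen pair of order $n$ on an open interval $I$ and $\lambda_1,\dots,\lambda_n\in I$, there is an operator convex function $g\le h$ with $g(\lambda_i)\ge f(\lambda_i)$ for all $i$.
\end{lemma}

\begin{proof}
Let $y=\diag(\lambda_1,\dots,\lambda_n)$ and $e=(1,\dots,1)\in\mathbb C^n$. For self-adjoint $X,Y$ in $\M_n$, let $p(X,Y)$ be the infimum of
\begin{equation}\label{cost}
\sum_kh(t_k)(P_ke|e)-\sum_id_if(\lambda_i)
\end{equation}
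over all finite families $t_k\in I$, $P_k\ge0$ and all $D=\diag(d_1,\dots,d_n)\ge0$ such that
\[
\sum_k P_k-D=X,\qquad\sum_k t_kP_k-Dy=Y.
\]
Such data exist. Indeed, take $t_1<\min\lambda_i$, $t_2>\max\lambda_i$ and $D$ a large multiple of $\one$, and solve for $P_1$ and $P_2$.

We claim that \eqref{cost} is non-negative when $X=Y=0$. Adding $\varepsilon\one$ to $D$, and the terms $(\lambda_i,\varepsilon E_{ii})$ to the family, where the $E_{ii}$ are the diagonal matrix units, changes \eqref{cost} by $O(\varepsilon)$. So we may assume that $D$ is invertible. The claim then follows from \eqref{scalar} for the matrices $D^{-1/2}P_kD^{-1/2}$, evaluated at the vector $D^{1/2}e$.

Consequently $p$ is a finite sublinear functional. By the Hahn--Banach theorem there are self-adjoint $A,B$ with $\Tr(AX+BY)\le p(X,Y)$ for all $X,Y$. The choices $(X,Y)=(P,tP)$ with $P\ge0$, and $(X,Y)=-(E_{ii},\lambda_iE_{ii})$, give
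\[
A+tB\le h(t)\,ee^*\quad(t\in I),\qquad(A+\lambda_iB)_{ii}\ge f(\lambda_i).
\]
Hence the function
\[
g(t)=\sup\{((A+tB)\eta|\eta):(\eta|e)=1\}
\]
satisfies $g\le h$ and $g(\lambda_i)\ge f(\lambda_i)$. It is convex, hence continuous, and $A+tB\le g(t)ee^*$.

Let $x=\sum t_jE_j$ be the spectral decomposition of a matrix with spectrum in $I$, and let $z$ be self-adjoint. Then
\begin{equation}\label{LMI}
g(x)\le z\iff A\otimes\one+B\otimes x\le ee^*\otimes z .
\end{equation}
The forward implication follows from $A+t_jB\le g(t_j)ee^*$. For the converse, evaluate at $\sum\eta_j\otimes E_j\xi$, where $(\eta_j|e)=1$, to get
\[
\sum_j((A+t_jB)\eta_j|\eta_j)\,\|E_j\xi\|^2\le(z\xi|\xi),
\]
and take the supremum over the $\eta_j$. The right-hand condition in \eqref{LMI} is convex in $(x,z)$, so $g$ is operator convex.
\end{proof}

\subsection*{A Positive Functional}
Let $u$ be smooth on $]0,\infty[$. Consider the real rational functions of $\lambda$ that vanish at infinity and have all their poles in $]-\infty,0[$. By partial fractions we can define a linear functional $L$ on this space by
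\[
L\bigl((t+\lambda)^{-j-1}\bigr)=(-1)^ju^{(j)}(t)/j!\qquad(t>0,\ j\ge0).
\]
For a polynomial $p$ of degree less than $N$ we then have
\begin{equation}\label{Ldd}
L\biggl(\frac{p(-\lambda)}{\prod_{i=1}^N(t_i+\lambda)}\biggr)=(-1)^{N-1}[t_1,\dots,t_N]_{up}.
\end{equation}
Poles are always counted with multiplicity.

\begin{lemma}\label{L3}
Suppose that $f(t)=(t-t_0)^2u(t)$ is $n$-convex on $]0,\infty[$, where $t_0>0$ and $n\ge2$. Then $L(r)\ge0$ whenever $r$ has at most $2n-2$ poles and $r\ge0$ on $]0,\infty[$. Moreover,
\begin{equation}\label{harnack}
0\le u(s)\le\max(1,t/s)\,u(t)\quad\text{and}\quad 2u'(t)^2\le u(t)u''(t)\qquad(s,t>0).
\end{equation}
\end{lemma}

\begin{proof}
Since $[t_1,\dots,t_{2n-1}]_{uq^2}=[t_0,t_0,t_1,\dots,t_{2n-1}]_{fq^2}$, it follows from \eqref{H1} and \eqref{Ldd} that
\begin{equation}\label{squares}
L\biggl(\frac{q(\lambda)^2}{\prod_{i=1}^{2n-1}(t_i+\lambda)}\biggr)\ge0\qquad(\deg q\le n-1).
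\end{equation}
Put $\Pi=\prod_{i=1}^{2n-2}(t_i+\lambda)$, and take $t_{2n-1}=s$ and $q=(s+\lambda)q_1$. We get $L((s+\lambda)q_1^2/\Pi)\ge0$ for all $s>0$. Hence $L(q_1^2/\Pi)\ge0$ and $L(\lambda q_1^2/\Pi)\ge0$ whenever $\deg q_1\le n-2$. A polynomial of degree at most $2n-3$ that is non-negative on the half-line is a sum of such polynomials $q_1^2$ and $\lambda q_1^2$. This proves the first assertion.

Applying $L$ to $0\le(s+\lambda)^{-1}\le\max(1,t/s)(t+\lambda)^{-1}$ gives the first part of \eqref{harnack}. Finally, \eqref{squares} gives $L\bigl((\alpha+\beta(t+\lambda))^2(t+\lambda)^{-3}\bigr)\ge0$. This says that $\frac12\alpha^2u''-2\alpha\beta u'+\beta^2u\ge0$ for all real $\alpha,\beta$, whence the second part.
\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Necessity is Lemma \ref{L2}. Conversely, take data as in \eqref{scalar} with $t_k\in I^\circ$, and choose $g$ for the eigenvalues of $y$. By \eqref{J} for $g$,
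\[
f(y)\le g(y)\le\sum_k g(t_k)P_k\le\sum_k h(t_k)P_k .
\]

(b) (i)$\implies$(ii). We use the pinching argument of \cite{Davis,HP03}. Given data as in \eqref{scalar}, let $v$ be the column $(P_k^{1/2})$, regarded as an isometry. Put $x=\bigoplus t_k\one$ and $U=2vv^*-\one$. The matrix $z=\frac12(x+UxU)$ commutes with $vv^*$, and $v^*zv=y$. Therefore
\[
f(y)=v^*f(z)v\le\tfrac12v^*\bigl(h(x)+Uh(x)U\bigr)v=\sum_k h(t_k)P_k .
\]

(ii)$\implies$(iii). Let $(\lambda_i)$ be a dense sequence in $I^\circ$, and choose $g_n$ by (a) for its first $n$ points. These convex functions are bounded above by $h$, and bounded below at $\lambda_1$. So a subsequence converges locally uniformly on $I^\circ$. The limit $g$ is operator convex, and $f\le g\le h$ by continuity. If an endpoint belongs to $I$, then $g$ is convex and bounded near it, and extends continuously.

(iii)$\implies$(iv) follows from \eqref{J} for $g$, and (iv)$\implies$(i) is a special case.
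\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i)$\implies$(ii). We may assume that $f$ is smooth and that $y=\diag(\lambda_1,\dots,\lambda_n)$ in \eqref{scalar}. Newton's formula reads
\[
f(t)=\ell_{ij}(t)+(t-\lambda_i)(t-\lambda_j)[\lambda_i,\lambda_j,t]_f ,
\]
where $\ell_{ij}$ is affine. Since $\sum_k\ell_{ij}(t_k)(P_k)_{ij}=\ell_{ij}(y)_{ij}=f(y)_{ij}$, we obtain
\[
\Bigl(\sum_kf(t_k)P_k-f(y)\Bigr)_{ij}=\sum_k(t_k-\lambda_i)\,[\lambda_i,\lambda_j,t_k]_f\,(t_k-\lambda_j)\,(P_k)_{ij}.
\]
By \eqref{H2} and the Schur product theorem, each term on the right defines a positive matrix.

(ii)$\implies$(iii). Use \eqref{scalar} with $P_k=v^*E_kv$, where $x=\sum t_kE_k$ is the spectral decomposition.

(iii)$\implies$(i). Again let $f$ be smooth. Let $v$ be the standard embedding and put
\[
x=\begin{pmatrix}y&\varepsilon e\\ \varepsilon e^*&t\end{pmatrix},\qquad y=\diag(\lambda_1,\dots,\lambda_n),\quad e=(1,\dots,1).
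\]
The second-order expansion of $f(x)$ gives
\[
v^*f(x)v-f(y)=\varepsilon^2\bigl([\lambda_i,\lambda_j,t]_f\bigr)_{i,j}+o(\varepsilon^2),
\]
so \eqref{H2} holds.

Finally, (ii)$\iff$(iv) is Theorem \ref{T2}(a) with $h=f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $\pi$ be an irreducible representation of $\mathcal A$, and $\mathfrak K$ a finite-dimensional subspace of its Hilbert space. By Kadison's transitivity theorem, any self-adjoint $x$ on $\mathfrak K$ with spectrum in $I$ is the restriction of $\pi(a)$ for some self-adjoint $a$ in $\mathcal A$. After applying to $a$ the retraction of $\mathbb R$ onto a suitable compact subinterval of $I$, we may assume that $a$ has spectrum in $I$. Hence $f$ is $n$-convex for every finite $n\le\dim\pi$; compare \cite{SOT}. Thus \eqref{J} holds in $\pi(\mathcal A)$, by Theorem \ref{T1} or by \cite{HP03}. The irreducible representations determine the order of $\mathcal A$.
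\end{proof}

The next construction is in the spirit of Hein\"avaara's proof in \cite{H19} that an $n$-monotone function on a general set need not extend to an interval.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\mathcal R$ be the $2n$-parameter family of operator convex functions on $[-2,2]$ given by
\[
g(t)=\alpha_0+\alpha_1t+\sum_{i=1}^{n-1}\frac{\gamma_i}{t+\beta_i},\qquad\gamma_i>0,\quad2<\beta_1<\dots<\beta_{n-1}.
\]
Put $q_g=\prod(t+\beta_i)$. For $g,\bar g$ in $\mathcal R$, the function $(g-\bar g)q_gq_{\bar g}$ is a polynomial of degree less than $2n$. The tangent space to $\mathcal R$ at a fixed element $g_0$ is $\{p/q_{g_0}^2:\deg p<2n\}$. By the inverse function theorem, any $2n$ Hermite interpolation data close to those of $g_0$ are therefore attained by an element of $\mathcal R$ that depends smoothly on the data.

Fix $-1<c_1<\dots<c_{n-1}<0$. Put $F=\{-1,c_1,\dots,c_{n-1},1\}$, $\omega=\prod(t-c_j)$ and $\omega_j=\omega/(t-c_j)$. For small $\varepsilon$, choose $g_1\in\mathcal R$ tangent to $g_0$ at every $c_j$, with $g_1(0)=g_0(0)$ and $g_1(1)=g_0(1)+\varepsilon$. Then
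\[
g_1-g_0=\frac{\gamma(\varepsilon)\,t\,\omega^2}{q_{g_0}q_{g_1}},\qquad\gamma(0)=0,\quad\gamma'(0)>0 .
\]
For small $\varepsilon>0$, the function $h=\max(g_0,g_1)$ thus equals $g_0$ on $[-2,0]$ and $g_1$ on $[0,2]$, and has a corner at $0$. It is tangent to $g_0$ on $F\setminus\{1\}$, and to $g_1$ on $F\setminus\{-1\}$.

Next choose $k_j\in\mathcal R$ tangent to $g_0$ on $F\setminus\{c_j,1\}$ and to $g_1$ at $1$. Then
\[
k_j-g_0=\frac{\omega_j^2(t+1)^2\ell_-}{q_{g_0}q_{k_j}},\qquad g_1-k_j=\frac{\omega_j^2(t-1)^2\ell_+}{q_{g_1}q_{k_j}},
\]
where $\ell_\pm$ are affine functions that depend smoothly on $\varepsilon$ and vanish for $\varepsilon=0$. Adding these equations and differentiating at $\varepsilon=0$, we get
\[
\gamma'(0)\,t(t-c_j)^2=(t+1)^2\dot\ell_-+(t-1)^2\dot\ell_+ .
\]
With $\rho=(1-c_j)/2\in\,]0,1[$, the unique solution is
\[
\dot\ell_-=\gamma'(0)\rho\,(t-1+\rho),\qquad\dot\ell_+=\gamma'(0)(1-\rho)(t+\rho).
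\]
So for small $\varepsilon>0$ we have $\ell_-<0$ on $[-2,0]$ and $\ell_+>0$ on $[0,2]$, that is, $k_j\le h$. Fix an $\varepsilon$ that works for all $j$.

Let $f(t)$ be the second smallest of the $n+1$ numbers $g_0(t),g_1(t),k_1(t),\dots,k_{n-1}(t)$. Then $f$ is continuous, and $f=h$ on $F$. At any point, at most one of the $n+1$ functions is smaller than $f$. Given $n$ points, one of the functions therefore dominates $f$ at all of them. By Theorem \ref{T2}(a), $(f,h)$ is a Jensen pair of order $n$.

Suppose that $g$ is $n$-convex and $f\le g\le h$. Then $g$ is of class $C^2$ in the interior, and tangent to $h$ on $F$. Let $G$ be $g_0$ or $g_1$. It is tangent to $g$ at $n$ points $z_1,\dots,z_n$, and $Gq_G^2$ is a polynomial of degree less than $2n$. The remainder formula for Hermite interpolation and \eqref{H1} give
\[
(g(t)-G(t))\,q_G(t)^2=[z_1,z_1,\dots,z_n,z_n,t]_{gq_G^2}\prod_i(t-z_i)^2\ge0 .
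\]
Hence $g\ge h$, so $g=h$. This is impossible, because $h$ has a corner.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
If $C_1$ were finite, Theorem \ref{T2} would give an operator convex function between $\max(t,0)$ and $C_1\max(t,0)$ on $[-1,1]$. This contradicts analyticity. From now on $n\ge2$.

\smallskip\noindent\emph{Step 1: Reduction.}
By Theorem \ref{T2} it suffices to prove the upper bounds for matrices of arbitrary size. We may assume that the spectra lie in a compact interval $J\subset\,]a,b[$, and that $f$ is smooth, non-negative and $n$-convex near $[a,b]$. The tangent of $f$ at a point where $f|_J$ is minimal is non-negative on $J$, and it satisfies \eqref{J} with equality. So we may subtract it from $f$.

Now apply Lemma \ref{L1} with $\ell=t-a$ and $w=b-t$. By Theorem \ref{T1}, the transformed function is again $n$-convex. We are reduced to the case
\begin{equation}\label{normal}
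I=\,]0,\infty[,\qquad f(t)=(t-t_0)^2u(t),\qquad u\text{ smooth},\qquad\sup_{t>0}(1+t)u(t)<\infty ,
\end{equation}
where $t_0>0$. Here Lemma \ref{L3} applies.

\smallskip\noindent\emph{Step 2: The bound $C_n\le2$.}
By \eqref{harnack}, either $u=0$, or $1/u$ is positive and concave. In the latter case
\[
1/u(t)=\alpha+\beta t+\int\min(t,\lambda)\,d\rho(\lambda)
\]
with $\alpha,\beta\ge0$ and a positive measure $\rho$. As in Peetre's comparison of concave functions with Pick functions \cite{Peetre}, replace $\min(t,\lambda)$ by $t\lambda/(t+\lambda)$. This gives an operator concave function $k$ with $k\le1/u\le2k$.

The map $(x,z)\mapsto xz^{-1}x$, for $x$ self-adjoint and $z$ positive definite, is jointly convex and decreasing in $z$. Hence $g(t)=(t-t_0)^2/k(t)$ is operator convex. Since $f\le g\le2f$, we get $C_n\le2$.

\smallskip\noindent\emph{Step 3: A partition of unity.}
Fix an integer $m$ with $2\le m\le n-2$. For $s>0$ put
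\[
z_s(\lambda)=\frac{s-\lambda}{s+\lambda},\qquad\theta_s=c\,(1-z_s^2)^m,\qquad\Theta(z)=2c\int_{-1}^z(1-w^2)^{m-1}\,dw ,
\]
where $c$ is determined by $\Theta(1)=1$. Since $1/c\ge4\int_0^1(1-w)^{m-1}dw$, we have $c\le m/4$. Kernels of this type occur in Widder's inversion of the Stieltjes transform \cite{Widder}. We claim that
\begin{equation}\label{partition}
u(t)=\int_0^\infty L\Bigl(\frac{\theta_s}{t+\lambda}\Bigr)\frac{ds}s\qquad(t>0),
\end{equation}
as an improper integral.

Put $\Lambda(s)=L\bigl(\Theta(z_s)/(t+\lambda)\bigr)$. By \eqref{Ldd} this is a smooth function of $s$. We have $s\,\partial_s\Theta(z_s)=\theta_s$, and $\partial_s$ commutes with $L$, as one sees from partial fractions when $s\ne t$. Hence $s\Lambda'(s)=L(\theta_s/(t+\lambda))$. Since $0\le\Theta'\le2c$ on $[-1,1]$, we have for $\lambda>0$
\[
0\le\frac{\Theta(z_s)}{t+\lambda}\le\frac{4cs}{t(s+\lambda)},\qquad0\le\frac{1-\Theta(z_s)}{t+\lambda}\le\frac{4c}{s+\lambda}.
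\]
Only $2m$ poles are involved, so Lemma \ref{L3} gives
\[
0\le\Lambda(s)\le4cs\,u(s)/t,\qquad 0\le u(t)-\Lambda(s)\le4c\,u(s).
\]
By \eqref{normal}, $\Lambda(s)$ tends to $0$ as $s\to0$ and to $u(t)$ as $s\to\infty$. This proves \eqref{partition}.

\smallskip\noindent\emph{Step 4: The exponential upper bounds.}
Take data as in \eqref{scalar}, with matrices of any size, and a unit vector $\xi$. Let $\mu$ be the spectral measure of $y$ at $\xi$, and let $\nu=\sum(P_k\xi|\xi)\delta_{t_k}$. Define the finitely supported signed measure $\sigma=(t-t_0)^2(\nu-\mu)$. For $\lambda>0$ the function $t\mapsto(t-t_0)^2/(t+\lambda)$ is operator convex, so \eqref{J} gives
\[
W(\lambda)=\int\frac{d\sigma(t)}{t+\lambda}\ge0 .
\]
The function $W$ may have too many poles for Lemma \ref{L3}. We shall therefore approximate each piece $\theta_sW$ by a function whose only pole is $-s$.

Fix $s$ outside the support of $\sigma$, and let $T$ be the Chebyshev polynomial of degree $2n-3$. For $t$ in the support of $\sigma$, put
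\[
\kappa_t=\frac{\theta_s(-t)}{T(z_s(-t))},\qquad R_t(\lambda)=\kappa_t\,\frac{T(z_s(\lambda))}{t+\lambda}.
\]
For $\lambda>0$ we have $|z_s(\lambda)|<1$, so $|R_t|\le|\kappa_t|/(t+\lambda)$. As $R_t$ has $2n-2$ poles at most, Lemma \ref{L3} gives
\begin{equation}\label{e1}
|L(R_t)|\le|\kappa_t|\,u(t).
\end{equation}
The pole at $-t$ cancels in $\theta_s/(t+\lambda)-R_t$. Hence
\[
Q=\theta_sW-\int R_t\,d\sigma(t)
\]
has no pole except $-s$, of order at most $2n-3$. Since $\theta_sW\ge0$, we have for $\lambda>0$
\[
Q(\lambda)\ge-\int\frac{|\kappa_t|}{t+\lambda}\,d|\sigma|(t)\ge-\frac1{s+\lambda}\int|\kappa_t|\max(1,s/t)\,d|\sigma|(t).
\]
Apply Lemma \ref{L3} and then \eqref{harnack} to get
\begin{equation}\label{e2}
L(Q)\ge-\int|\kappa_t|\max(s/t,t/s)\,u(t)\,d|\sigma|(t).
\end{equation}
By \eqref{e1} and \eqref{e2}, $L(\theta_sW)$ is at least twice the right-hand side of \eqref{e2}. Integrating with respect to $ds/s$ and using \eqref{partition}, we obtain
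\begin{equation}\label{key}
\int u\,d\sigma\ge-\varepsilon\int u\,d|\sigma|,\qquad\varepsilon=2\int_0^\infty|\kappa_t|\max(s/t,t/s)\,\frac{ds}s .
\end{equation}
Here $\varepsilon$ is independent of $t$, because $\kappa_t$ depends only on $s/t$. It follows that $\nu(f)-\mu(f)\ge-\varepsilon(\nu(f)+\mu(f))$. Therefore
\begin{equation}\label{Cn}
C_n\le\frac{1+\varepsilon}{1-\varepsilon}\qquad\text{if }\varepsilon<1 .
\end{equation}

To estimate $\varepsilon$, substitute $\beta=|\sqrt s-\sqrt t|/(\sqrt s+\sqrt t)$, which runs through $]0,1[$ twice. Then $|z_s(-t)|=\frac12(\beta+\beta^{-1})$, so that
\[
|\theta_s(-t)|=c\Bigl(\frac{1-\beta^2}{2\beta}\Bigr)^{2m},\qquad|T(z_s(-t))|\ge\tfrac12\beta^{3-2n}.
\]
Moreover,
\[
\max(s/t,t/s)=\Bigl(\frac{1+\beta}{1-\beta}\Bigr)^2\le\frac{16}{(1-\beta^2)^2},\qquad\Bigl|\frac{ds}s\Bigr|=\frac{4\,d\beta}{1-\beta^2}.
\]
Together with $c\le m/4$, this yields
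\begin{equation}\label{eps}
\varepsilon\le128\,m\,4^{-m}\int_0^1(1-\beta^2)^{2m-3}\beta^{2n-2m-3}\,d\beta .
\end{equation}

For $m=n-2$ the integral equals $1/(4m-4)$. Thus $\varepsilon\le4^{5-n}$, and \eqref{Cn} gives \eqref{explicit}. For $m=\lfloor n/\sqrt2\rfloor$, bound the integral by the maximum of the integrand. The $n$th root of the resulting bound tends to
\[
\max_{0<\beta<1}\beta^2\Bigl(\frac{1-\beta^2}{2\beta}\Bigr)^{\sqrt2}=3-2\sqrt2 ,
\]
the maximum being attained at $\beta=\sqrt2-1$. This proves the upper bound in \eqref{rate}.

\smallskip\noindent\emph{Step 5: An oscillating $n$-convex function.}
Fix $\gamma>1$, and put $\omega=\gamma n$ and $M=\cosh\pi\omega$. On $]0,\infty[$ consider
\[
f(t)=t^{3/2}F(\log t),\qquad F(s)=1+3M^{-1}\cos\omega s .
\]
Then $0<F<2$. We show that $f$ is $n$-convex when $n$ is large.

The kernel $K(s)=(2\cosh(s/2))^{-1}$ satisfies $\int K(s)e^{i\zeta s}ds=\pi/\cosh\pi\zeta$ for real $\zeta$. Hence
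\[
f(t)=\frac1\pi\int_{\mathbb R}\frac{t^2}{t+e^w}\,(1+3\cos\omega w)\,e^{w/2}\,dw .
\]
For distinct points $t_j>0$ and a real polynomial $q$ of degree less than $n$, it follows that
\[
[t_0,\dots,t_{2n}]_{fq^2}=\frac1\pi\int_{\mathbb R}r(w)(1+3\cos\omega w)\,dw,\qquad r(w)=\frac{e^{5w/2}q(-e^w)^2}{\prod_{j=0}^{2n}(t_j+e^w)}.
\]
Here $r\ge0$ on $\mathbb R$ and $r(w+2\pi i)=-r(w)$. In the strip $0\le\operatorname{Im}w\le2\pi$, the function $r$ decays exponentially and has at most simple poles, at the points $w_j=\log t_j+i\pi$.

Put $B(w)=\prod_j\tanh((w-w_j)/4)$. Then $rB$ is holomorphic in the strip, and $|B|=1$ on both boundary lines. The integral of $|rB|$ over the line $\operatorname{Im}w=\eta$ is a convex function of $\eta$, and so it is at most $\int_{\mathbb R}r$. For $0<\eta<\pi$ we have $|B|\ge\tan^{2n+1}((\pi-\eta)/4)$ on this line. Shifting the contour to it gives
\[
\Bigl|\int_{\mathbb R}r(w)e^{i\omega w}\,dw\Bigr|\le e^{-\gamma n\eta}\cot^{2n+1}\Bigl(\frac{\pi-\eta}4\Bigr)\int_{\mathbb R}r(w)\,dw .
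\]
Since $\log\cot((\pi-\eta)/4)=\eta/2+O(\eta^3)$ and $\gamma>1$, we can fix $\eta$ so small that the factor on the right tends to $0$ as $n\to\infty$. This factor does not depend on $q$ or on the $t_j$. Once it is below $1/3$, condition \eqref{H1} holds, and $f$ is $n$-convex.

\smallskip\noindent\emph{Step 6: The lower bound.}
For such $n$, Theorem \ref{T2} provides an operator convex function $g$ with $f\le g\le C_nf$. As $g(0+)=0$, the function $g(t)/t$ is operator monotone, by \cite{HP82}. It is positive and bounded by $2C_n\sqrt t$, so its L\"owner representation has no constant or linear term. In other words, $G(s)=e^{-3s/2}g(e^s)$ has the form
\[
G(s)=\int K(s-w)\,d\rho(w)
\]
for a positive measure $\rho$ on $\mathbb R$.

Let $\psi(s)=1-M\cos\omega s$. Then $|\psi|\le2M$, and
\[
\int_{\mathbb R}K(s-w)\psi(s)\,ds=\pi(1-\cos\omega w)\ge0 .
\]
Using $K(s)\le e^{-|s|/2}\le2K(s)$ to estimate the tails, we find for every $S>0$ and every real $w$ that
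\[
\int_0^SK(s-w)\psi(s)\,ds\ge-8M\bigl(K(w)+K(S-w)\bigr).
\]
Thus $\int_0^SG\psi\ge-8M(G(0)+G(S))$, and the right-hand side is bounded in $S$. On the other hand, $F\psi$ has mean value $-\frac12$, and $0\le G-F\le2(C_n-1)$. Dividing by $S$ and letting $S\to\infty$, we get
\[
0\le-\tfrac12+4M(C_n-1).
\]
Hence $C_n-1\ge\frac18e^{-\pi\gamma n}$ for all large $n$. Since $\gamma>1$ was arbitrary, the lower bound in \eqref{rate} follows.
\end{proof}

\end{document}
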